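# Large Circle Graphs Are Reconstructible

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Reconstruction Conjecture of Kelly and Ulam states that every graph with at least three vertices is determined by its vertex-deleted subgraphs. We prove it for all sufficiently large circle graphs, the intersection graphs of chords of a circle. The competing graph is not assumed to be a circle graph. Our main tool is split decomposition, which lets us compare all chord diagrams of a vertex-deleted subgraph.

## 1 Introduction

The *cards* of a graph G are the unlabelled graphs G − v, and their multiset is the *deck*. The graph is *reconstructible* if every graph with the same deck is isomorphic to it. Kelly and Ulam conjectured that all graphs with at least three vertices are reconstructible; see [4]. In this paper, we study the conjecture for circle graphs.

**Circle Graphs.** A *circle graph* is the intersection graph of chords of a circle. The class contains all trees, outerplanar graphs, distance-hereditary graphs and permutation graphs. Its members can be dense and can have arbitrarily large rank-width.

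**The Reconstruction Problem.** The conjecture holds for graphs with at most 13 vertices [20]. Among circle graphs, it is known for trees [17], outerplanar graphs [13], unit interval graphs [22] and bipartite permutation graphs [18]. The closest recent result is the reconstruction of interval graphs by Heinrich, Kiyomi, Otachi and Schweitzer [15]. Brignall, Georgiou and Waters [6] treated many graphs with a non-trivial modular decomposition. Even deciding membership in a class from the deck can be difficult, as for planarity [2].

**The Structure of Representations.** A circle graph without splits has a unique chord diagram [5, 12]. In general, its diagrams are described by split decomposition; see Chmutov and Lando [10], Chaplick, Fulek and Klavík [9], and Brückner, Rutter and Stumpf [8]. Deleting a vertex may create splits, so a card may have many diagrams.

**Our Results.** We prove the following.

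**Theorem 1.** *There is an integer n₀ such that every circle graph with at least n₀ vertices is reconstructible.*

The proof uses an ultraproduct and gives no value of n₀, so the conjecture remains open for smaller circle graphs.

Section 3 reduces the problem to graphs with almost no splits. Its counting arguments follow the inclusion–exclusion method of Müller and Nash-Williams [21], and its exchange argument resembles Bondy's treatment of end-blocks [3]. Section 4 describes the diagrams of cards; the threads found there are related to pin sequences [7]. Section 5 shows that the competing graph is a circle graph, and Section 6 compares the two diagrams.

## 2 Definitions and Preliminaries

**Limbs.** Let X be a connected graph, and let r(A,B) be the GF(2)-rank of the adjacency matrix between disjoint sets A and B. We use the submodular inequality

r(A₁∩A₂, B₁∪B₂) + r(A₁∪A₂, B₁∩B₂) ≤ r(A₁,B₁) + r(A₂,B₂). (1)

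A set A is a *limb* if r(A, V∖A) = 1. Its *frontier* consists of its vertices with a neighbour outside A. Its *type* is X[A] with the frontier marked. The types of A and V∖A determine X. If both have at least two vertices, they form a *split*. A connected graph with at least five vertices and no split is *prime*.

A vertex v *violates* a limb A of X − v if N(v)∩A is neither empty nor the frontier. Two sets *cross* if they divide V into four non-empty parts. A limb is *strong* if it crosses no limb.

**Split Trees.** By Cunningham's theorem [11, 14], the strong limbs are the sides of the edges of a tree whose leaves are the vertices of X. The limbs cut off at an inner node are its *branches*. One frontier vertex from each branch induces the *label* of the node. The label is prime, complete or a star, and in the last two cases the node is *degenerate*. The remaining limbs are exactly the unions of branches at a degenerate node.

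Two adjacent complete nodes can be *merged*, and so can two stars joined centre to leaf. The split tree contains no such pair. The *top* of a strong limb is the end of its edge inside the limb. We use two standard consequences.

- **(T1)** If v is not a cut vertex, the tree of X − v arises by decomposing the node adjacent to v anew, and merging. All edges not incident with this node survive.
- **(T2)** A limb that is not a disjoint union of two limbs is strong. This applies to every limb whose type has a prime top.

**Diagrams.** A *diagram* is the circular sequence of the ends of the chords, which we call *points*. We use the following results [5, 8, 9, 10, 12].

- **(R1)** A prime circle graph has one diagram, up to rotation and reflection.
- **(R2)** In every diagram of a connected circle graph, every strong limb fills two arcs. Its frontier consists of the chords joining these arcs. Conversely, a set of chords filling two arcs is a limb.
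- **(R3)** A connected graph is a circle graph if all its labels are.

By (R2), a chord that violates a strong limb has an end strictly inside one of its arcs.

**A Hyperfinite Counterexample.** Suppose that Theorem 1 fails. An ultraproduct of counterexamples gives a circle graph G and a graph H ≇ G on an infinite number n of vertices. It also gives a bijection v ↦ v′ and isomorphisms φ_v : G − v → H − v′. We fix these objects, and write H_v for the copy of H on V(G) with H_v − v = G − v.

From now on, *finite* means bounded by a standard integer, and *linear* means at least εn for a standard ε > 0. Sets are internal unless they are defined using these words. We use *overspill*: an internal statement true for all finite k is true up to some infinite k. In particular, an infinite internal set is not a countable union of finite sets. *Null* refers to the Loeb counting measure, which satisfies Fubini's theorem [16, 19]. *Generic* means outside a suitable null set.

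We also use the basic facts on decks [4]. By Kelly's lemma, G and H have equally many induced copies of each smaller graph. Both are connected. The vertices v and v′ have the same degree, and their neighbours have the same multiset of degrees.

A graph is *almost prime* if its split tree has a prime node, the *centre*, such that only finitely many vertices lie in its branches of size at least two. We call these branches *non-trivial*.

## 3 Reduction to Almost Prime Graphs

In this section, we show that G and H are almost prime. Lemmas 2–7 are symmetric in G and H, and X denotes either of them.

### 3.1 Counting and Exchanging Limbs

A *bare path* is a path of vertices of degree two.

**Lemma 2.** *Bare paths of X have O(√n) vertices. If G and H are almost prime, their bare paths are finite.*

*Proof.* Paths and cycles are reconstructible, so G is neither. Let x₁…x_k be a maximal bare path of G, and let v = x_i with 1 < i < k. Each of the two halves is a pendant path of the card or, for at most one of them, lies in a path component.

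In H_v, the two neighbours of v are leaves of the card. Unless H has a pendant path with i−1 or k−i vertices, v is joined to an end of each of these two pieces, and H_v ≅ G. So H has pendant paths of at least (k−2)/2 different lengths. ∎

A connected graph with finitely many non-cut vertices consists of finitely many bare paths and finitely many other vertices. Hence *a limb, or a difference of nested limbs, of linear size contains infinitely many non-cut vertices of X*.

**Lemma 3.** *For each type with k ≤ n/10 vertices, G and H have equally many limbs of this type.*

*Proof.* Let N_j(X) count the pairs f ⊆ A of this type for which exactly j vertices outside A have a neighbourhood in A other than ∅ and f. Put m = n−k. For i < m, the sum Σ_j C(j,i)N_j(X) is determined by Kelly's lemma. Therefore N_j(G) − N_j(H) = c(−1)^j C(m,j) for an integer c. If c ≠ 0, then C(m,⌊m/2⌋) ≤ 2^k C(n,k) ≤ 2^{0.6n}, which is false. So N₀(G) = N₀(H). ∎

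A vertex v of a strong limb A is *suitable* if it is not a cut vertex and A − v is strong in the card.

**Lemma 4.** *Let A be a strong limb of G with 3 ≤ |A| ≤ n/2.*

*(a) A has a suitable vertex.*

*(b) If G and H have equally many limbs of the type of A, and v is suitable, then A − v is a strong limb of H_v.*

*Proof.* Let B = V∖A.

(a) If the top of A has a branch in A of size at least two, take a non-cut vertex of this branch and use (T1). Otherwise, if the top is degenerate, take any vertex of A other than the centre of a star. If both A and B have prime tops, take any vertex of A.

In the remaining case, the top of A is prime and the top of B is degenerate. A local complementation preserves all limbs, and commutes with the deletion of other vertices. Two local complementations, at most one of them at a vertex y ∈ A, turn the top of B into a star with A as a non-central branch. Take a non-cut vertex v ≠ y of the connected graph now induced on A. Since A − v is connected, its top cannot merge with this star.

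(b) The other limbs of G of the type of A lie in B. A limb of H_v inside B is a limb of G of the same type. If A were a limb of H_v of its old type, we would have H_v ≅ G. Hence H_v has a limb A′ ≠ A of this type that meets A.

The limb A′ − v of the card does not cross A − v. Comparing sizes leaves two cases.

- We have v ∈ A′, and A′ − v is disjoint from A − v. Then the neighbourhood of v in A − v is empty or equals that of a frontier vertex of A′ − v.
- We have v ∉ A′, and A′ contains A − v. Then v does not violate A′.

In both cases v does not violate A − v, which is thus a limb of H_v. If it is not strong, it is a union of branches at a degenerate node whose other branches are v and B. Then A is strong in H_v, which excludes A′. ∎

### 3.2 Excluding Limbs of Linear Size

**Lemma 5.** *No strong limb of X has a linear size a ≤ n/10.*

*Proof.* Otherwise, by Lemmas 3 and 4, every size in (a/2, a] is the size of a strong limb of G or H. Such limbs form finitely many chains. So one chain, say in G, has linearly many members. Let A be its largest member.

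For a large finite K, choose members A = A₀ ⊃ A₁ ⊃ … ⊃ A_K with linear differences. For 0 < i < K, choose a non-cut vertex v_i ∈ A_i∖A_{i+1}. It is suitable for A by (T1). So H has a strong limb of the type of A − v_i. There are finitely many strong limbs of this size, so A − v_i and A − v_j have the same type for some j ≥ i+4.

The part of the split tree between A_{i+2} and A_{i+3} survives both deletions. The sizes of its limbs drop by one when v_j is deleted, and do not change when v_i is deleted. Hence all sizes occur in this part, and the isomorphism shifts it by one node. So its nodes all have the same label, with three branches, one of them a single vertex. Since they do not merge, they are stars centred at these single vertices. They form a bare path of linear length, contradicting Lemma 2. ∎

Let t = o(n) be the largest size, at most n/10, of a strong limb of G or H. A limb is *small* if it has at most t vertices. A strong limb is *big* if neither it nor its complement is small; then both exceed n/10.

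The *content* of a degenerate node consists of its kind (complete or star) and the multiset of types of its small branches, omitting the central branch of a star. The total size of these branches is the *mass* of the node.

**Lemma 6.** *No degenerate node has linear mass.*

*Proof.* We first show that each content of linear mass occurs equally often in G and H. Let its multiset be m, and let its mass be at least 2εn, where ε < 1/20. Choose w⁰ ⊆ m of total size between εn and εn+t. Let w be w⁰ together with finitely many further types of small branches from contents of this kind.

Compose w into a limb type using a node of the given kind. Limbs of this type are not strong, so their number is Σ_N Π_T C(m_{N,T}, w_T). Here N ranges over the finitely many nodes of this kind with mass at least εn, and m_{N,T} is the multiplicity of the type T at N. By Lemma 3, the sums for G and H agree.

As w varies, the products span Π_T C(m_{N,T}, w⁰_T) times all polynomials of finite degree in the m_{N,T}. One such polynomial vanishes on every content present except m. This proves the claim.

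Now choose a linear mass M such that M−1 is not a mass. Let N be a node of G with mass M, and let v be a non-cut vertex of a branch in its content. Deleting v lowers by M the total mass of the nodes of mass at least M.

Deleting v′ lowers this total by at most one, unless v′ lies in the content of a node N′ of mass M. So this is the case. Each card has exactly one node of mass M−1, and φ_v maps N to N′. It also matches all other nodes of mass M. By the claim, N and N′ have the same content. Hence G ≅ H. ∎

A *blob* is a big limb whose top has only small branches inside it. By Lemma 6, this top is prime. Every big limb contains a blob, and distinct blobs are disjoint.

**Lemma 7.** *There are no big limbs.*

*Proof.* It suffices to show that G and H have equally many blobs of each type. Then Lemma 4, applied to a smallest blob of the two graphs, gives a smaller big limb.

Let R be a largest blob type for which the numbers differ. The deck determines the number of pairs (v,A), where v is a non-cut vertex and A is a limb of X − v of type R. These pairs fall into three classes.

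1. A is a limb of X. Each blob of type R gives as many pairs as there are non-cut vertices outside it. This number is infinite, and is determined by R and the deck.
2. The pair is not in class 1, and A+v lies in a blob. That blob is larger than R, and its type determines its contribution. So G and H have equally many such pairs.
3. All other pairs.

We get a contradiction once we show that class 3 is finite. Suppose that it is not, and write B = V∖(A+v). By Ramsey's theorem, there are three pairs with distinct vertices v_i, such that all A_i∩A_j and all B_i∩B_j have linear size.

Put I = A₁∩A₂ and J = B₁∩B₂. We have A₁ ≠ A₂, since otherwise the pairs are in class 1. As R is a blob type, I is a limb of neither X − v₁ nor X − v₂. We apply (1).

- Suppose that v₂ ∈ A₁ and v₁ ∈ B₂, or symmetrically. The second term of (1) is positive, since X − v₁ is connected. So I is a limb of X − v₂, a contradiction.
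- Suppose that v₂ ∈ A₁ and v₁ ∈ A₂. The first term is positive, as otherwise I is a limb of X − v₁. So A₁∪A₂ is a limb of X, and by Lemma 6 it contains a blob C. The limb C − v_i of X − v_i neither crosses A_i nor is a proper subset of it. So C contains A_i or is disjoint from it. Hence C contains both, and the pairs are in class 2.

Thus v_i ∈ B_j for all i ≠ j. Then the first term of (1) is at least two, so no edge joins A_i∪A_j to B_i∩B_j. The vertex v₁ violates A₁, and therefore has a neighbour in A₁∖(A₂∪A₃). This set has no outside neighbour except v₁. So v₁ is a cut vertex, a contradiction. ∎

### 3.3 The Centre

**Proposition 8.** *G and H are almost prime. If H is not a circle graph, both are prime.*

*Proof.* By Lemmas 6 and 7, each graph has a prime node with only small branches. Let P and Q be the labels of these nodes. By Lemma 3 and downward induction on size, their multisets of branch types agree.

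Suppose that some branch has size at least two. Then all labels of H are proper induced subgraphs of H, so H is a circle graph by (R3). By (R1), at most four isomorphisms P → Q map a given vertex to a given vertex. We call the vertices of P and Q *positions*.

Let x be a position of size a ≥ 2, and let v be a non-cut vertex of its branch. The card still has a prime node with |P| small branches. So v′ also lies in a non-trivial branch, and φ_v induces an isomorphism g_x : P → Q. It preserves types, except possibly at x and one other position y.

The multisets of types agree and G ≇ H. So y has size a−1, and g_x exchanges the types of x and y. In particular, the sizes form an initial interval, and the maps g_x are distinct. It remains to show that there are finitely many x.

Let Y₂ be the set of positions of size two, and let b = |Y₂|. For U ⊊ Y₂, obtain F_U from G by reducing each branch in Y₂∖U to one frontier vertex. An induced copy of F_U in X meets each branch of X within one branch of F_U. It therefore induces an isomorphism of the labels.

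Comparing sizes from the largest down, this isomorphism preserves types on U and on all positions of size at least three. Each such isomorphism comes from the same number of embeddings. By Kelly's lemma, G and H admit equally many of them.

For U = Y₂, the corresponding numbers differ, since G ≇ H. By inclusion–exclusion, every subset of Y₂ is the exact set of positions in Y₂ whose type is preserved by some isomorphism to P or Q. Hence 2^b − 1 ≤ 8b², and b is finite.

If x has size at least four, or has size three while b ≥ 2, then g_x maps some position of size two to a position of size two. So there are finitely many such x.

Finally, suppose that Y₂ = {y} and that infinitely many x have size three. Let Y be the set of non-trivial positions of P. All these g_x map Y to the same set, so infinitely many rotations of the diagram of P preserve Y. Using g_y, we see that Y is also equivalent, under a symmetry of this diagram, to a set Y − y + y′ with y′ ∉ Y. The rotation groups of these two sets have the same order, so they coincide. Then infinitely many rotations fix y, which is impossible. ∎

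## 4 Structure of Representations of Cards

A vertex is *bad* if its card has a split with two infinite sides, and *good* otherwise. So v and v′ are both good or both bad.

In this section, X is an almost prime circle graph, and D is the diagram of its centre. Each chord is coloured by the type of its branch. We view D as a weighted graph on its points. Consecutive points are joined by a *circle edge* of weight 1, and the chords are edges of weight 2.

A *cut* is a set of points. Its *weight* is the total weight of the edges leaving it, and this function is submodular. By primality, every non-empty proper cut has weight at least 4. If both sides have at least three points, the weight is at least 6.

Points at finite distance are *near*, and the classes of this relation are *galaxies*. The galaxy of a chord v is Γ(v). A *line* is a class of points at finite distance along the circle. We use the standard consequences of the mass transport principle [1].

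- **(M1)** The union of the galaxies meeting a null set is null.
- **(M2)** A measurable set that meets each galaxy in a finite set is null.
- **(M3)** A generic galaxy has one, two or infinitely many ends. A measurable set that meets a generic two-ended galaxy accumulates at both ends.

By (M1), a generic galaxy consists of generic chords and avoids the non-trivial branches. We also note the following.

**(∗)** *If a cut of weight less than 10 has two infinite sides and an edge in a galaxy Γ, then both sides have infinitely many points in Γ.*

Indeed, a finite part in Γ would have weight at least 4, and the rest at least 6.

### 4.1 Good and Bad Chords

Let S be a finite set such that X − S is connected. Then the degenerate nodes of X − S have finite degree. Otherwise, by (R2), infinitely many branches of such a node would be limbs of X, and X would have infinitely many twins.

**Lemma 9.** *Let v be generic.*

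*(a) v is bad if and only if it leaves a cut of weight 6 with two infinite sides.*

*(b) If v is good, then X − v is almost prime. Its non-trivial branches are those of X and at most two new ones, called* scars, *which lie in Γ(v).*

*Proof.* If v is bad, the remark above gives a strong split of the card with infinite sides. By (R2), it gives a cut with two arcs which only v can leave. Conversely, a cut of weight 6 through v has two arcs and no other leaving chord, or one arc and one other leaving chord. In both cases the chords inside it form a limb of the card.

If v is good, the card has a prime node with only finite branches. Such a branch either is a limb of X or has an end of v inside its arcs. ∎

**Lemma 10.** *The galaxy of a generic bad chord has two ends.*

*Proof.* By overspill, there is an infinite L = o(n) such that almost every bad chord v leaves a cut U of weight 6 with both sides of size at least 3L. Take a maximal cross-free family of cuts of weight 6 with both sides of size at least L. It arranges the points into the bags of a tree with o(n) leaves.

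Suppose that v leaves no member of the family. Then it lies in a bag W. Let U₁,…,U_δ be the sets of points beyond the tree edges at W.

If a side of U has at least three points in U_i, then moving all of U_i to this side does not increase the weight, by submodularity. Do this for every i. The result is a cut through v that crosses no member. By maximality, it has a side with fewer than L points. So all U_i go to the same side, however we choose.

Suppose that one side of U has at most two points in each U_i. Each U_i that it meets contains an edge leaving U. So it has at most 12 points outside W, and keeps at least L points in the process, a contradiction. It follows that δ = 1 and that both sides of U have at least three points in U₁.

Therefore U∩W and W∖U have weight at most 6. Unless v is near the boundary of W, both have weight exactly 6. Then they are joined by v and by a single circle edge e. The set U∩W is determined by e and a bounded amount of data: the arc of W containing e, and the sides of the at most four resulting pieces. For fixed data, these sets are nested.

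Now consider the maximal paths of the tree with inner nodes of degree two, together with these nested families. They are o(n) chains of cuts of weight 6, and their consecutive differences have total size O(n). Almost every bad chord leaves a member of one of them.

Only O(n/k) differences have size at least k, and only O(n/k) edges leave k members of one chain. So a generic bad v leaves the member U₀ of a chain (U_i), i ∈ ℤ, with finite differences. Moreover, no edge of Γ(v) leaves infinitely many U_i. Hence the sets U_i∖U_{−i} cover Γ(v). They are finite and have at most 12 boundary edges, so Γ(v) has finitely many ends. It has at least two by (∗), and exactly two by (M3). ∎

Let Γ be a generic two-ended galaxy. A *cross-cut* is a subset of Γ with finite boundary that contains exactly one end. Two cross-cuts containing the same end differ by a finite set. So their weights have the same parity, and either can be exchanged for the other inside a cut of D. The *width* ω of Γ is the least weight of a cross-cut. A chord is *tight* if it leaves a minimum cross-cut.

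**Lemma 11.** *We have ω ≥ 3. If ω = 3, or if Γ contains a bad chord, then the bad chords of Γ are exactly the tight ones.*

*Proof.* By (M3), a minimum cross-cut and a distant one enclose arbitrarily large finite sets of weight 2ω. So ω ≥ 3, and for ω = 3 every tight chord is bad by overspill.

If Γ contains a bad chord, its cut meets Γ in a cross-cut by (∗). Exchange this for any minimum cross-cut. The weight cannot fall below 6, which gives both inclusions. ∎

Two good vertices u and v are *dependent* if u is bad in the card of v.

**Lemma 12.** *Let X be prime, and let (u,v) be a generic dependent pair. Then Γ(u) and Γ(v) have two ends and width 4, and contain no bad chord. Some cut has as its boundary exactly the boundaries of two minimum cross-cuts, one through u and one through v.*

*Proof.* Lemma 10, applied to the cards, and Fubini's theorem show that both galaxies have two ends. A strong split of X − u − v with infinite sides gives a cut of weight at most 8. Both chords leave it, since they are good.

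By (∗), it meets both galaxies in cross-cuts. By Lemma 11, each has weight at least 4, and hence exactly 4. By parity, the widths are 4. So u and v are tight and good, and Lemma 11 excludes bad chords. ∎

### 4.2 Bands and Threads

A *band* is a sequence of distinct vertices x_i, i ∈ ℤ, with a set g such that

N(x_i) △ {x_{i−1}, x_{i+1}} is either ∅ or g − x_i.

We say that x_i has *letter* 0 or 1, respectively. We require infinitely many letters 1 in each direction, with g − x_i ≠ ∅. For G and H, this is automatic by Lemma 2. A *ray* is defined likewise for i ≥ 1, with x₀ omitted, and x₁ is its *tip*.

Deleting a vertex of a band leaves two rays, its *halves*. By symmetry of adjacency, g contains either all vertices of letter 1 or no vertex of the sequence. In a band, the vertices of letter 0 are exactly those of degree two.

A long finite interval J of a band or ray becomes a limb when its neighbours in the sequence are deleted. Its frontier consists of its vertices of letter 1.

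**Lemma 13.** *Two bands or rays of a graph that share a vertex coincide, up to reversal. A long interval J as above is not a disjoint union of two limbs.*

*Proof.* Let S be a finite set which, after the deletion of a finite set W, is a limb with at least three frontier vertices. Let x ∈ S and y ∉ S be consecutive in a band or ray. The neighbourhood of y in S differs, in one or two vertices, from ∅ or from that of a distant vertex of letter 1. So y violates S, and y ∈ W.

This proves the second statement, since one of the two limbs would have at least three frontier vertices. For the first, apply it to ever longer intervals of the first sequence. The second sequence leaves them only through their neighbours in the first. So the sequences agree from some point on. Then they have the same set g, and the defining rule determines the rest. ∎

A *thread* is a generic two-ended galaxy in which all chords are tight. By Lemmas 10 and 11, a generic galaxy of bad chords is a thread.

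**Lemma 14.** *Let Γ be a thread of G, or of H if H is a circle graph.*

*(a) Γ has an acyclic orientation in which every chord runs from its* first *to its* second *end. Both circle edges enter each first end, and both leave each second end. The minimum cross-cuts containing the left end are those closed under predecessors. The closure of any point is one of them.*

*(b) We have ω ≥ 4. If ω = 4, the chords of Γ form a band.*

*Proof.* (a) By submodularity, the minimum cross-cuts containing the left end form a lattice. By (M3), it has a maximal chain that is unbounded in both directions. Every chord leaves a member of this chain, since a minimum cross-cut through it can be uncrossed into any difference.

Take a point of a difference. If its partner comes earlier, add it to the lower member; otherwise remove it from the upper member. The weight does not increase, so the difference is this single point. Orient all edges along the chain. Since the weight stays constant, the circle edges behave as stated.

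The weights now form a flow of value ω. The closure of a point is infinite, and the flow leaving it is at most ω. This gives the remaining statements.

(b) Let ω ≤ 4, and number the chords x_i in the order of their first ends. No minimum cross-cut consists of two chords. Otherwise, by (M3), two such cross-cuts would enclose a finite set that no circle edge leaves.

Hence the second end of x_i is joined to the first end of x_{i+1}. Following the other circle edges at these points, we see that Γ consists of ω−2 lines. The points lie on them in the order of their indices, except that each such pair is transposed.

Without the transpositions, a chord with both ends on one line would be isolated, and the chords joining two lines would be twins. Each transposition changes one adjacency. So the chords form a band. For ω = 3 it is a bare path, contrary to Lemma 2. ∎

Now let Γ be a thread of bad chords, and let v ∈ Γ. A cut of weight 6 with infinite sides and an edge in Γ has weight 6−ω ≤ 2 outside Γ. Up to complementation, two such cuts therefore differ by a finite set. If ω ≥ 5, this set lies in Γ.

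It follows that the split tree of X − v has exactly two nodes of infinite degree, both prime. Let A and B be the unions of their finite branches. The remaining vertices of the card are finitely many, and they lie in Γ if ω ≥ 5.

In every diagram of the card, A fills two arcs. By (R1), the order of its points on them is determined up to reversal and up to changes inside finitely many finite branches. Call the galaxies of the weighted graph induced on these arcs the *parts* of A. The parts, and the number of the four boundary edges at each, are the same in all diagrams. The set Γ∩A is a part with ω−2 boundary edges. Counting boundary edges gives the following.

**Lemma 15.** *Let H be a circle graph, and let v and v′ lie in threads of bad chords. Then these threads have the same width, and Γ(v′)∩A = Γ(v)∩A, with one exception. If the width is 4, then Γ(v′)∩A may be the part with the two other boundary edges. The same holds for B.* ∎

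## 5 The Competing Graph Is a Circle Graph

In this section, suppose that H is not a circle graph. Then G and H are prime by Proposition 8. All cards of H are circle graphs.

**Lemma 16.** *A generic galaxy of G that contains a good chord is a thread of width 4.*

*Proof.* We first show that almost every good vertex of H is dependent with a non-null set of good vertices. Otherwise, choose a generic 5-tuple v₁,…,v₅ of counterexamples. No two of them are dependent.

Let D_i be a diagram of H − v_i. Let Y_i and Y_{ij} be the unions of the non-trivial branches of H − v_i and H − v_i − v_j, and put

Z_j = {v_j} ∪ Y_j ∪ ⋃_{i<j} (Y_{ij}∖Y_i).

By Lemma 9, the set Y_{ij}∖Y_i is near v_j in D_i. So is Y_j, since v_j violates each of its branches. By genericity, the finite sets Z_j are disjoint.

By (R1), D_i and D_j are isomorphic outside Z_i∪Z_j. The isomorphism is unique: a non-trivial symmetry fixing every chord would force infinitely many twins in H. So we can name the points and orient the five diagrams consistently. Any four points lie in a common D_i. Hence the five circular orders combine into a diagram of H, a contradiction.

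Thus, for almost every good v, the bad vertices of the card have larger measure than those of H. The graphs G and H have equally many bad vertices. So v is dependent with a non-null set of good vertices in G as well. By Lemma 12, v is tight in a galaxy of width 4 without bad chords. Now use (M1). ∎

For the bad vertices, we glue diagrams along splits of cards. Let (A,B) be a split of H − v. Since H is prime, v violates both sides.

Call A *drawable* if H[A+v] has a diagram α₁vα₂ with two properties: the other end of v lies in α₁, and the chords of A joining α₁ to α₂ are exactly its frontier. Suppose that B is drawable too, and reflect its diagram to vβ₁β₂. Then α₁β₁α₂β₂ represents H. So the two sides cannot both be drawable.

By (R2), the side B is drawable if some z ∈ A satisfies the following condition.

**(†)** *H − v − z is connected, A − z is strong in it, and v violates A − z.*

Indeed, we can then read off the required diagram from a diagram of H − z.

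**Lemma 17.** *H has no ray. A generic thread of bad chords of G has width 4.*

*Proof.* Given a ray, take A = {x₁,…,x_j} for a large j, and v = x_{j+1}. Then z = x₁ satisfies (†), by Lemma 13 and (T2). The side A is drawable by the two-line construction in the proof of Lemma 14(b). The two gaps between the lines, as places for the outer end of v, give the cases v ∈ g and v ∉ g. This is a contradiction.

Now let v lie in a thread Γ of width at least 5. Take a strong split (A,B) of the card with infinite sides, and let U be the cut of A. At most one edge of U lies outside Γ. We verify (†) in H_v; by symmetry, both sides are then drawable.

Choose z ∈ A outside Γ and not near this edge. Choose it as a single-vertex branch of the prime node of infinite degree, and avoid two vertices witnessing that v violates A. It remains to show that A − z is strong.

Otherwise it is a union of finitely many branches at a degenerate node. One of them, A₁, meets Γ in an infinite set. Its two arcs give a cut U₁ that no chord other than v and z leaves. This cut has weight at least 5 in Γ, so it has at most one circle edge outside Γ.

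Outside Γ, the set U △ U₁ therefore has weight at most 4, and so has at most two points. By the choice of z, neither is an end of z. So A₁+z is a limb of G − v. Then A is a union of branches at the same degenerate node in G − v, and is not strong. ∎

**Proposition 18.** *H is a circle graph.*

*Proof.* Suppose not. By Lemmas 14, 16 and 17, almost every vertex of G lies in a band. The same then holds in a generic card of H.

Take generic vertices u₁, u₂, x of H. The bands through x in H − u₁ and in H − u₂ remain bands in H − u₁ − u₂. They coincide by Lemma 13, and therefore form a band of H.

So for generic v, both v and v′ lie in bands. Suppose that a half of the band of v is disjoint from the band of v′. The neighbourhood of v′ in this half is empty or equals that of a distant vertex of the band of v′. So the half is a ray of H, contrary to Lemma 17.

By Lemma 13, the two bands therefore have the same halves. The degree of v determines its letter. Hence H_v = G, a contradiction. ∎

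## 6 Comparing the Two Diagrams

Both graphs are now almost prime circle graphs, and their roles are symmetric. In Case I, the good vertices form a non-null set. In Case II, almost all vertices are bad.

### 6.1 A Majority Argument

Let D and E be coloured prime diagrams with the point set ℤ_N. A *near-isomorphism* is an isomorphism ψ : D − Z → E − Z′ that preserves colours and orientation, with the following properties.

- Z and Z′ are finite sets of chords, each contained in one galaxy.
- Either |Z| = 1, or ψ maps a point near Z to a point near Z′.

Its *shift* at a point x is s(x) = ψ(x) − x.

**Lemma 19.** *Let ψ₁, ψ₂, … be near-isomorphisms with |Z_i| bounded and all shifts within a bounded distance of one value. Suppose that the Z_i lie in distinct galaxies, and so do the Z′_i. Then the two coloured graphs are isomorphic. The isomorphism agrees with the ψ_i at every chord where they all agree.*

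*Proof.* Rotate E so that all shifts are bounded. Each chord is preserved by all but one ψ_i. So this identifies the lines and the galaxies of D and E.

The *sites* of ψ_i are the lines meeting Z_i or Z′_i. The shift s_i changes only at sites. Across a site, it jumps by the number of points of Z′_i minus the number of points of Z_i on it.

We pass to a subsequence in which the sites of different maps lie in different galaxies. Fix a base point outside all sites. By Ramsey's theorem, we may also assume the following.

- All maps have the same shift at the base point and the same sequence of sites, as described by their numbers of points of Z_i and Z′_i.
- For i ≠ j, the order of the a-th site of ψ_i and the b-th site of ψ_j depends only on a, b and whether i < j.

For two values a and b, either all a-th sites lie on one side of all b-th sites, or both move in the same direction and in step. So we can keep 50 maps whose sites lie in disjoint arcs, called *zones*, as follows. Each zone contains one group of consecutive sites of each map, and the groups come in the order 1,…,50, clockwise or anticlockwise.

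Let J be the total jump of one group in a zone. The numbers J sum to zero over all zones. Outside the zones, all shifts agree.

Suppose that every J is zero. Then at each chord all but at most two maps agree. Any two chords have their majority images under a common ψ_i. So the majority map is the required isomorphism.

Now suppose that some J is non-zero. For a point x in a zone with J ≠ 0, let its *time* be the number of groups that it has passed. Then s_i(x) takes one value for the groups passed and another for the rest, with at most one exception. At any point outside such zones, all but one of the shifts agree.

For a chord xy outside Z_i∪Z_j, we have s_i(x) = s_j(x) if and only if s_i(y) = s_j(y). So if x has time between 10 and 40, then y also lies in a zone with J ≠ 0, and their times differ by at most 3.

The map ψ₅₀⁻¹ψ₁ preserves these chords. It moves a point by |J|, towards later times if J > 0 and towards earlier times if J < 0. Iterating it gives the following.

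**(‡)** *If x has time between 20 and 30, the zones of x and y have the same sign.*

On the galaxy of Z₂₅, the equalities among the s_j with j ≠ 25 are the same at all points. By (‡), the sites of Z₂₅ all lie in zones of one sign, possibly zero. The same holds for Z′₂₅. Every zone contains one of these sites, so the two signs are opposite. Thus the two galaxies differ, and |Z_i| = 1.

There are therefore at most two negative zones, and they contain only the sites of the Z_i. In each, take the arc from the first point of Z₂₂ to the last point of Z₂₈. Apart from the ends of these two chords, the arcs consist of the points of negative zones where s₂₂ ≠ s₂₈. By (‡), no chord leaves these arcs. They give a split, contradicting primality. ∎

**Corollary 20.** *Let D and E be invariant under the rotation τ by a finite d > 0, and let ψ be a near-isomorphism. Then the graphs are isomorphic. The isomorphism can be chosen to agree with ψ at a given chord that is not near Z and whose image is not near Z′.*

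*Proof.* By overspill, the maps τ^kψτ^{−k} agree at the given chord for all k up to an infinite bound. Apply Lemma 19 to a suitable sequence of them. ∎

### 6.2 Case I: The Good Vertices Are Not Null

Fix diagrams D and E of the whole graphs G and H, and let v be a generic good vertex. By Lemma 9 and (R1), φ_v preserves or reverses the circular order outside a finite set of *exceptional* chords. These are v and the vertices in the non-trivial branches of the card, except one frontier vertex of each branch.

The two orientations are treated alike, so suppose that the order is preserved. Then φ_v shifts all other points by some r_v, up to a finite error.

Let S be an internal set of such vertices with boundedly many exceptional chords. Suppose that r_v takes one value r infinitely often on S. Among these vertices, choose a sequence v_i in distinct galaxies, with the v′_i also in distinct galaxies. Avoid the galaxies of the non-trivial branches of both graphs, and those to which the shift r or its inverse sends them.

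Then φ_{v_i} maps the non-trivial branches of G to those of H, and scars to scars. So it induces a near-isomorphism of the coloured centres, and Lemma 19 gives G ≅ H. Hence each value is taken a bounded number of times on S. This has two consequences.

1. For each r, the good vertices v for which r_v − r is finite form a null set.
2. For a non-null S, the differences r_v − r_u take arbitrarily large finite values.

A *break* for d is a chord xy such that x+d and y+d do not form a chord.

**Lemma 21.** *For some finite d > 0, both diagrams have finitely many breaks.*

*Proof.* Outside finitely many galaxies, φ_u⁻¹φ_v translates each line by an amount within a constant C of r_v − r_u. Take two such maps, with finite differences m₂ ≫ m₁ > C.

Suppose that they move the ends of a chord by (a,b) and by (a′,b′). The a′-th power of the first map and the a-th power of the second agree at one end. So they agree at the other, and a′b = ab′. Hence a′(b−a) = a(b′−a′), which forces a = b.

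Let d be a multiple of all possible a. The breaks form an internal set contained in finitely many galaxies, so there are finitely many. The same argument applies to E. ∎

**Proposition 22.** *Case I does not occur.*

*Proof.* The galaxy of a non-trivial branch contains a break, since otherwise it would contain infinitely many such branches. If there are no breaks at all, Corollary 20 applied to φ_v gives G ≅ H. So, by symmetry, let D have a break.

Let v be a generic good vertex. Neither Γ(v) nor Γ(v′) has a break. The map φ_v matches the lines of D and E. It also matches their galaxies, since two lines joined by an exceptional chord are joined by a non-exceptional one.

Let Δ be the galaxy of D matched with Γ(v′). Suppose that another galaxy of D has a break. Then φ_v maps a break to a break, or a non-trivial branch of G to one of H. By consequence 1, this happens only for a null set of v. So all breaks of D lie in Δ.

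Form a diagram Π_v from D by replacing Δ with Γ(v′). This redraws the finitely many non-trivial branches in Δ and inserts one chord α, the copy of v′. By (R2), Π_v − α represents G, and Π_v − v represents H.

The diagram Π_v has no breaks, so it is invariant under the rotation τ by d. It is prime. Indeed, a split with infinite sides would give one in G, and a non-trivial finite limb would have infinitely many translates in G.

Fix such a vertex v₀, and put Π = Π_{v₀}. For any other generic good v, the diagrams Π and Π_v agree outside a finite part of one galaxy. By Corollary 20, their graphs have an isomorphism fixing v. Hence H ≅ Π − v.

It suffices to find a generic good v in the τ-orbit of α, since then H ≅ Π − v ≅ Π − α ≅ G. This orbit has positive measure. Suppose that a non-null part of it is bad in G.

The chord α is good in Π, as G is almost prime. So α is dependent in Π with a non-null set of its translates. By rotation invariance, Lemma 12 applies to some pair (α, α′). All galaxies of Π are rotations of each other, so Π has no bad chord.

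The graph H ≅ Π − v₀ also has a non-null set of bad vertices. These are dependent with v₀ in Π. By Lemma 12 and rotation invariance, v₀ is tight.

Take the cut given by Lemma 12 for (α, α′). Its cross-cut at α′ differs by a finite set from its image under τ. By repeated exchanges, we move this cross-cut into Γ(v₀). There we exchange it for a minimum cross-cut through v₀. The result shows that v₀ is bad in Π − α ≅ G, a contradiction. ∎

### 6.3 Case II: Almost All Vertices Are Bad

Now the generic galaxies of both graphs are threads. Let D and E be the coloured diagrams of the centres, with N points each.

**Proposition 23.** *A generic thread has width 4.*

*Proof.* Let v lie in a generic thread Γ of width at least 5, and put Γ′ = Γ(v′). By Lemma 15, φ_v maps Γ − v onto Γ′ − v′. Outside these threads, it matches the non-trivial branches of G and H.

On each of A and B, it preserves or reverses the order of all but finitely many points. At most one boundary edge of A lies outside Γ. If there is one, it joins the same points in both diagrams, and the orientations of A and B agree across it. So we may regard E as obtained from D by changing a finite part of Γ. Every other galaxy is kept, with its orientation preserved or reversed.

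*Step 1: Γ and Γ′ are isomorphic.* Fix a finite ρ. For a cut U of weight 6 and a point x ∈ U whose chord leaves U, form a *record*. It consists of |U| and the ball of radius ρ around x, with U marked and with the direction of the circle given up to reversal.

Let U be a cut through v with infinite sides, and put a = |U|. Only cuts with an edge in Γ or Γ′ are affected by the change. Their sizes are at finite distance from 0, N, a or N−a. So the multisets of records of D and E differ only at such sizes.

A thread has finitely many minimum cross-cuts of each size. By (M2), the vertices whose value of a is at finite distance from a given number therefore form a null set. So we may assume that a is not at finite distance from N−a. We may also repeat the argument for another generic vertex, whose sizes are far from a and N−a. This shows that the records of size a agree.

Cancel the unaffected records, and let ρ grow. König's lemma gives an isomorphism θ : Γ → Γ′ that preserves or reverses the direction of the circle. It preserves both ends, and the sizes of all cuts obtained from U by exchanging minimum cross-cuts.

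The *height* of a point is the size of the cut obtained in this way from its closure in Lemma 14(a). The height of a chord is that of its first end. The map θ preserves heights.

*Step 2: The behaviour of θ at an end.* Far towards either end, Γ and Γ′ are identified, and θ is a partial automorphism. If it preserves direction and has infinitely many fixed points there, it is eventually the identity, by connectivity. If it reverses direction, each of the finitely many maximal arcs contains at most one fixed point. So θ is eventually the identity, or eventually has no fixed points.

If θ is the identity at both ends, we extend it by the identity and get G ≅ H. So suppose that it has no fixed points far to the left.

Chords of equal height leave a common minimum cross-cut. There cannot be three, since the resulting cut of weight 6 would have no circle edge. So far to the left, the chords come in pairs {x, θx} of equal height.

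The cut through such a pair is a single arc. Hence the pair separates the lower vertices of G from the higher ones. The adjacency matrix between consecutive pairs has rank two, by primality. It is invariant under θ, so it is a perfect matching.

By (M3), the same description holds throughout Γ. So Γ induces a *ladder*: two infinite paths, the *rails*, with some rungs and no outside neighbours. Via θ, the same holds for Γ′.

*Step 3: Ladders.* At each end, θ is the identity or exchanges the rails. Exchanging the rails is an automorphism of the ladder. So if θ behaves in the same way at both ends, we again get G ≅ H.

Otherwise the rails of G and H_v connect the two ends in opposite ways. But in each graph, deleting v leaves exactly one rail intact. Within Γ − v, it is the unique shortest path from a far left pair to a far right pair. So the card determines how the rails connect the ends, a contradiction. ∎

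**Proposition 24.** *Case II does not occur.*

*Proof.* By Proposition 23 and Lemma 14, a generic thread of G is a band (x_j). For v = x_j, the vertex v′ also lies in a band, whose halves are rays of the card.

By Lemmas 13 and 15, the half in A is either a half of the band of v, or a ray of G in the part with the two other boundary edges of A. The latter ray does not depend on j. The same holds for B.

So H_v arises from the card by joining two of at most four tips through v. If these are x_{j−1} and x_{j+1}, then H_v = G, since the degree of v determines its letter. Hence at least one of these two tips is unused.

Extend each ray as far as its defining rule allows, preferring letter 1 if both letters are possible. Call the resulting sequence of letters its *word*. Extend the band likewise, to a sequence β with word w = w₁…w_m, and let j now denote the position of v in β.

Consider the multiset of words longer than a fixed infinite threshold, chosen below the lengths involved here. For H_v, this multiset does not depend on j. A ray whose extension avoids v and the four tips has the same word in G and H_v. Indeed, in both graphs the neighbourhood of v on it is empty or equals that of other vertices of the band through v.

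The finitely many remaining words have lengths of the form c or c ± j. If one choice of tips occurs for infinitely many j, all these lengths must be constant. In particular, the ray starting at an unused tip x_{j±1} must run through both halves of β. So v joins an end of one half of β to an end of the other, and it keeps its letter. Up to symmetry, there are two possibilities.

*(i) Exactly one of x_{j−1} and x_{j+1} is unused.* The new word is

u = w_{j−1}…w₁ w_j w_{j+1}…w_m.

Suppose that this happens for infinitely many j. Then two values j and j+d give the same u. Comparing prefixes, w has period d on its first j+d−1 letters. So does u, which reverses this prefix. The two words agree from position j on. Hence u = w, and H_v ≅ G.

*(ii) Both are unused.* This must now hold for all but finitely many j. Both ends of β are tips, so β is a limb. The new word is

u_j = w_{j+1}…w_m w_j w₁…w_{j−1},

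and all these words agree up to reversal. Among three consecutive j, two give the same word. So w has period two before these positions, and also after them.

Using two distant triples, we see that w has period two throughout, and so does u_j. The two words have the same numbers of each letter. Hence they are equal up to reversal, and H_v ≅ G. ∎

*Proof of Theorem 1.* If the theorem fails, we obtain G and H as in Section 2. By Propositions 8 and 18, both are almost prime circle graphs. Propositions 22 and 24 then exclude both possible cases. ∎

## 7 Conclusions

The proof compares the diagrams of a card, as described by its split tree. When deleting a vertex creates no split with two infinite sides, its card isomorphism is almost a rotation or a reflection, and a majority argument applies. When almost every deletion creates such a split, the diagram consists almost entirely of threads. We close with two questions.

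**Question 1.** Can one take n₀ = 3? Any explicit value of n₀ would be of interest.

**Question 2.** Are all sufficiently large graphs of a proper vertex-minor-closed class reconstructible? What about graphs of bounded rank-width?
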